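\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate,xspace}

\newcommand{\mylog}[1]{\ensuremath{\mathrm{#1}}\xspace}
\newcommand{\CaRet}{\mylog{CaRet}}
\newcommand{\RCaRet}{\mylog{RCaRet}}
\newcommand{\HCaRet}{\mylog{HCaRet}}
\newcommand{\WCaRet}{\mylog{WCaRet}}
\newcommand{\FO}{\mylog{FO}}
\newcommand{\MSO}{\mylog{MSO}}
\newcommand{\NWTL}{\mylog{NWTL}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Dur}{\Diamond}
\newcommand{\glo}{\mathsf{glo}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\clr}{\mathsf{cal}}
\newcommand{\sco}{\mathsf{sco}}
\newcommand{\call}{\mathit{call}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\dx}{{\downarrow}x}
\newcommand{\hole}{\square}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\nest}[2]{\langle #1\;#2\rangle}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }{\qed\par\medskip}

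\title{On the Expressive Power of CaRet\\ and its Hybrid Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The paper compares \CaRet, the temporal logic of calls and returns, with
first-order logic on nested words. Alur, Arenas, Barcel\'o, Etessami,
Immerman and Libkin conjectured that \CaRet is the weaker of the two. We
prove this conjecture. \CaRet cannot say that every call during which a
request occurs also contains a grant, even if past operators and all
monadic second-order modalities along its three kinds of paths are added.
An operator ``during'' expresses this property but does not restore
first-order completeness. The ``within'' operator and hybrid binders need
unbounded nesting: for every $k\ge 1$, some property over three letters is
expressible with $k$ nested within operators but not with $k-1$ nested
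binders. The results hold for finite and for infinite nested words.
\end{abstract}

\section{Introduction}

The computation of a recursive program has more structure than a sequence
of states, because every return belongs to a call. Nested words
\cite{AM09} record this matching. Temporal logics over nested words can
therefore specify pre- and postconditions, properties of the call stack
and properties local to one invocation. The first such logic was \CaRet
\cite{AEM04}. It has three versions of the operators next and until. The
\emph{global} version follows the computation step by step, the
\emph{abstract} version jumps from a call to its return, and the
\emph{caller} version climbs the stack.

The usual yardstick for a linear-time logic is first-order logic (\FO),
which on words is captured by LTL \cite{Kamp68}. Alur, Arenas, Barcel\'o,
Etessami, Immerman and Libkin \cite{AABEIL08} carried this theory over to
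nested words. They introduced the \FO-complete logic \NWTL, and they
obtained \FO-complete extensions of \CaRet by means of ``within''
operators, which evaluate a formula in a subword. For \CaRet itself they
left completeness open and conjectured that it fails. They did show that
the future fragment of \NWTL is incomplete, but this does not cover
\CaRet, whose caller operators look into the past. Later work found
further complete extensions of \CaRet, by forgettable past
\cite{Bozzelli09} and by hybrid binders \cite{BL11}. To the best of our
knowledge, the conjecture has remained open.

As an example, write $\Dur\varphi$ for ``$\varphi$ holds at some time
during this call''. If $b$ is a request and $c$ a grant, then
\[
  \alpha \;=\; \G\big((s\land\Dur b)\rightarrow\Dur c\big)
\]
says that every invocation of the procedure $s$ during which a request
occurs also contains a grant. This is a very simple first-order property.

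We consider three questions: (1)~whether \CaRet captures \FO,
(2)~whether stronger modalities along paths would help, and (3)~how deeply
within operators or binders have to be nested. Figure~\ref{fig:results}
summarizes the answers.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c@{\qquad}l@{\qquad}l}
\hline
property & expressible in & not expressible in\\
\hline
$\alpha$ & $\CaRet+\Dur$ & \RCaRet, which contains \CaRet with past\\
$\pi_1$ & $\WCaRet_1$ & $\HCaRet_0$, which contains \RCaRet and $\Dur$\\
$\pi_k$ & $\WCaRet_k$ & $\HCaRet_{k-1}$, which contains $\WCaRet_{k-1}$\\
\hline
\end{tabular}
\caption{Separating properties. All of them are first-order. The prefix R
stands for regular modalities, W for within and H for hybrid. Subscripts
bound the nesting of within operators and binders.}
\label{fig:results}
\end{figure}

Our first result is that \CaRet cannot express $\alpha$. This proves the
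conjecture. The cause is neither the lack of past operators nor the
weakness of until: $\alpha$ stays inexpressible if \emph{every} modality
definable in monadic second-order logic (\MSO) is allowed along the three
kinds of paths.

One might hope that only $\Dur$ is missing. Our second result shows that
this is not so. We add all \MSO-modalities along the interval from a call
to its return, as well as a hybrid binder with arbitrarily many variables.
The resulting logic fails to capture \FO as long as the nesting depth of
the binder is bounded. More precisely, binder depth and within depth both
yield strict hierarchies over a fixed alphabet. Binder depth was known to
govern the complexity of hybrid \CaRet \cite{BL11}. Our result shows that
it also governs expressivity.

The proofs resemble the argument by which Kara, Weber, Lange and
Schwentick \cite{KWLS09}, building on \cite{EH86}, showed that hybrid
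$\mathrm{CTL}^+$ cannot express fairness. There, each structure in a
sequence is assembled from many copies of its predecessors, and the
repetition hides the relevant difference from one more level of operators.
A bound variable does little harm, since it marks only one node and leaves
all other copies exchangeable. Our nested words share these two features. As
several kinds of paths have to be controlled at once, we use computations
with idempotents rather than explicit game strategies. Three further ideas come
from the theory of tree automata. Building blocks whose compositions all
look alike are due to Boja\'nczyk and Colcombet \cite{BC08}. Hiding one
level of a construction from an automaton with fewer pebbles is the method
of \cite{BSSS06}. Pumping opening and closing tags separately is familiar
from streaming validation \cite{SV02}.

Section~\ref{sec:def} defines the logics. Section~\ref{sec:caret} develops
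the method and proves the conjecture. Section~\ref{sec:hier} establishes
the hierarchy.

\section{Definitions}\label{sec:def}

\subsubsection*{Nested words.}
A \emph{nested word} is a nonempty finite or infinite sequence of
positions. Each position carries a letter from a finite alphabet and is of
one of three kinds: a \emph{call}, a \emph{return} or \emph{internal}.
Calls and returns are matched like brackets, and the unmatched ones are
\emph{pending}. A finite nested word without pending positions is
\emph{well-matched}. The logics \FO and \MSO have access to the order, the
matching relation, the letters and the kinds.

The \emph{scope} of a call is the interval from the call to its matching
return, both included, or to the end of the word if the call is pending.
The scope of any other position is that position alone. The \emph{caller}
of $j$ is the last call $i<j$ that is pending or whose matching return
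lies strictly after $j$, if there is one. The \emph{abstract successor} of
a matched call is its matching return. If $j$ is not a call and $j+1$ is
not a return, the abstract successor of $j$ is $j+1$. In all other cases
it is undefined.

Four \emph{lines} pass through a position $i$. Each is a set of positions,
ordered as in the word.
\begin{itemize}
\item The \emph{global line} ($\glo$) consists of all positions.
\item The \emph{abstract line} ($\abs$) is the maximal chain of abstract
  successors that contains $i$.
\item The \emph{caller line} ($\clr$) consists of $i$ and its iterated
  callers.
\item The \emph{scope line} ($\sco$) is the scope of $i$.
\end{itemize}

\subsubsection*{Temporal logics.}
The formulas of \CaRet \cite{AEM04} are given by
\[
\varphi::= p\mid\neg\varphi\mid\varphi\land\varphi\mid
\X^d\varphi\mid\varphi\,\U^d\varphi
\qquad(d\in\{\glo,\abs,\clr\}),
\]
where $p$ is a letter or a kind. The operators $\X^d$ and $\U^d$ are the
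next and the non-strict until of LTL along the $d$-line through the
current position. They move forward for $\glo$ and $\abs$, and from a
position to its caller for $\clr$. A next formula is false if there is no
position to move to. We write $\F^d\varphi$ for $\top\,\U^d\varphi$, $\F$
for $\F^\glo$, and $\G$ for $\neg\F\neg$.

The formula $\Dur\varphi$ holds at $i$ if $\varphi$ holds at some position
in the scope of $i$. The \emph{within} formula $\W\varphi$ holds at $i$ if
$i$ is a call and $\varphi$ holds at the first position of the scope of
$i$, \emph{taken as a nested word of its own}. The logic $\WCaRet_k$ is
\CaRet with $\W$ nested at most $k$ deep. Writing out the semantics
translates $\CaRet+\Dur$ and every $\WCaRet_k$ into \FO.

\subsubsection*{Regular and hybrid extensions.}
Let $\theta(y)$ be an \MSO-formula over words with unary predicates
$P_1,\dots,P_n$. The formula $\theta^d(\varphi_1,\dots,\varphi_n)$ holds
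at $i$ if $\theta(i)$ is true in the $d$-line through $i$, where $P_j$ is
the set of positions of this line at which $\varphi_j$ holds. The logic
\RCaRet is built from letters and kinds by Boolean operators and all
modalities $\theta^d$ with $d\in\{\glo,\abs,\clr\}$. It contains \CaRet,
the past operators along global and abstract lines, and the jumps along
matching edges in both directions.

The logic \HCaRet also has the modalities $\theta^\sco$, among them
$\Dur$, as well as variables $x$ and binders $\dx.\varphi$. It is
evaluated relative to an assignment of positions to variables. The atom
$x$ holds exactly at the position assigned to $x$, and $\dx.\varphi$ holds
at $i$ if $\varphi$ holds at $i$ after $x$ has been assigned to $i$. The
usual jump $@_x\varphi$ is a global modality. The fragment $\HCaRet_k$
allows binders to be nested at most $k$ deep and does not bound the number
of variables. As all four lines are \MSO-definable, every \HCaRet-formula
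translates into \MSO.

A word \emph{satisfies} a formula if the formula holds at its first
position, with all variables assigned to that position. When we say that a
property is \emph{not expressible} in a logic, we mean two things: no
formula defines it on the well-matched words, and no formula defines it on
the infinite words without pending positions. The same then holds for
every larger class of words.

\begin{proposition}\label{prop:within}
Every $\WCaRet_k$-formula is equivalent to an $\HCaRet_k$-formula.
\end{proposition}
\begin{proof}
Let $x$ be assigned to a call $i$. A position lies in the scope of $i$ iff
$x$ occurs on its caller line or it is a return whose abstract predecessor
is $x$. This is a binder-free formula $\mathit{in}_x$. The lines of the
scope of $i$, taken as a word of its own, are the lines of the whole word
restricted to $\mathit{in}_x$. Moreover, a $\W$-formula has the same value
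at a position of this subword as it has in the whole word. Hence we can
replace each subformula $\W\psi$, innermost first, by
$\call\land\dx.\psi'$, where $\psi'$ arises from $\psi$ by relativizing
all modalities outside binders to $\mathit{in}_x$. \qed
\end{proof}

\subsubsection*{Contexts and composition.}
A \emph{context} $D$ is a nested word with one distinguished internal
position $\hole$, the \emph{hole}. A \emph{pattern} is a well-matched
context. We write $D[w]$ for the result of replacing the hole by a
well-matched word or a pattern $w$. For patterns, $U\circ V$ means $U[V]$,
and $U^{(n)}$ is the $n$-fold composition of $U$. In contrast, $w^n$ is
the $n$-fold concatenation of $w$.

The \emph{sides} of a pattern $u\hole v$ are $u$ and $v$. Its \emph{spine}
is the sequence of iterated callers of the hole, outermost first. The
\emph{surface} of a well-matched word or pattern is the sequence of its
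positions that have no caller. In $D[w]$, the surface of $w$ takes the
place of the hole on its abstract line. All other abstract lines of $D$
and of $w$ are unchanged.

We write $\nest{p}{w}$ for a call with letter $p$, followed by $w$ and a
matching return. All returns in our constructions carry the letter $a$. A
letter on its own denotes an internal position.

We use the composition principle for \MSO (see, e.g., \cite{Libkin04}) in
the following form.

\begin{lemma}\label{lem:comp}
Fix a quantifier rank $r$ and a finite alphabet.
\begin{enumerate}[(a)]
\item Agreement on \MSO-sentences of rank $r$ is a congruence of finite
  index on finite words, and it is preserved by letter-to-letter maps.
  Replacing a factor of a finite or infinite word by an equivalent one
  preserves all formulas of rank $r$ whose parameters lie outside that
  factor.
\item The corresponding equivalence on well-matched words, and on patterns
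  with the hole as a constant, has finite index and is compatible with
  concatenation and substitution. Replacing $w$ in $D[w]$, or $U$ in
  $D[U[w]]$, by something equivalent preserves all formulas of rank $r$
  whose parameters lie outside the replaced part.
\end{enumerate}
\end{lemma}

In both cases the duplicator combines her winning strategies for the
parts. For (b), note that no matching edge joins two different parts, and
that the order between parts is determined by the sides of the holes.

\section{Expressivity of \CaRet}\label{sec:caret}

This section proves the following result.

\begin{theorem}\label{theo:alpha}
The property $\alpha=\G((s\land\Dur b)\rightarrow\Dur c)$ is not
expressible in \RCaRet. In particular, \CaRet is strictly less expressive
than \FO.
\end{theorem}

Since \NWTL is \FO-complete \cite{AABEIL08}, it is also strictly more
expressive than \CaRet. We first set up a method for \HCaRet in general,
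as we need it again in Section~\ref{sec:hier}.

\subsection{Kits}

A \emph{kit} $\calK$ consists of a pattern $E$, its \emph{frame}, and
finitely many \emph{units}. Each unit is a well-matched word or a pattern.
The \emph{terms} of $\calK$ are obtained from the word units by
concatenation and by substitution into pattern units. In a \emph{one-hole
term}, $\hole$ is used once in place of a word unit. We identify a term
with the word it denotes, but remember its decomposition into copies of
units.

A \emph{setting} is a context $D$ together with an assignment of the
variables to positions of $D$ other than the hole. For a term $t$, every
position of $D[E[t]]$ has an \emph{origin}: the position of $D$, of $E$ or
of a unit of which it is a copy.

\begin{definition}
A kit is \emph{uniform} for a formula $\varphi$ if, in every setting, the
truth of $\varphi$ at a position of $D[E[t]]$ depends only on the origin
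of that position, and neither on $t$ nor on the copy in which it lies.
\end{definition}

Every kit is uniform for letters, kinds and variables. The formulas for
which a kit is uniform are closed under Boolean operations.

A \emph{refinement} of $\calK$ is a kit $\calK'$ whose units are terms or
one-hole terms of $\calK$ and whose frame is $E\circ R$ for a one-hole
term $R$ of $\calK$. If $t$ is a term of $\calK'$, then $R[t]$ is a term
of $\calK$, and the new origin of a position determines its old origin.
Thus, \emph{refinement preserves uniformity}. We can therefore deal with
the subformulas of a formula one at a time.

For the rest of this subsection, let $\calK$ be uniform for
$\varphi_1,\dots,\varphi_n$ and let
$\chi=\theta^d(\varphi_1,\dots,\varphi_n)$, where $\theta$ has rank $r$.
Let $\Omega$ be the set of positions of the units of $\calK$, without the
holes. Every sequence of positions of a term spells a word over $\Omega$.
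Its \emph{image} is its class in the finite monoid $M$ of rank-$r$ classes
of words over $\Omega$, and is denoted by $\eta(\cdot)$. We fix $N\ge2$
such that $m^N$ is idempotent for all $m\in M$. The \emph{blocks} of a kit
are its word units and the sides of its pattern units.

\begin{lemma}\label{lem:crit}
A refinement $\calK'$ with frame $E\circ R$ is uniform for $\chi$ in each
of the following cases.
\begin{enumerate}[(a)]
\item $d=\glo$, $R=Z\hole Z$, and $z=\eta(Z)$ satisfies $zm=z=mz$ for the
  image $m$ of every block of $\calK'$.
\item $d=\sco$, and all blocks of $\calK'$ have the same idempotent image.
\item $d=\clr$, and the image $f$ of the spine of $R$ satisfies $fm=f$ for
  the image $m$ of the spine of every pattern unit of $\calK'$.
\item $d=\abs$, the kit $\calK$ has a word unit $O$ and a pattern unit $A$
  with nonempty spine, and $\calK'$ is defined as follows. Put
  $H=A[O]^N$ and $R=A[H\hole H]$. Replace each word unit $V$ by
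  $A[V]\,A[O]^{N-1}$ and each pattern unit $U$ by
  $A[U\circ R]\,A[O]^{N-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a setting and consider $D[E[R[t]]]$ for a term $t$ of $\calK'$. By the
uniformity of $\calK$, the values of the $\varphi_j$ on $D$ and $E$ do not
depend on $t$. On $R[t]$ they are obtained from the old origins by a fixed
letter-to-letter map. By Lemma~\ref{lem:comp}(a), it suffices to show that
the new origin of a position $i$ determines the $d$-line through $i$, with
$i$ marked, up to exchanging factors with equal images.

(a) The word $t$ is a concatenation of blocks. If $i$ lies in one of them,
the part of $ZtZ$ to the left of this block has image $z$, and so has the
part to its right. If $i$ lies in the left copy of $Z$, then $tZ$ has
image $z$. The right copy is symmetric. If $i$ lies in $D$ or $E$, then
$ZtZ$ has image $z^2$.

(b) Every term of $\calK'$ has the common image of the blocks. The scope
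of $i$ is a fixed interval of $D[E\circ R]$ or of the unit from which $i$
originates. If this interval contains the hole, the hole is filled by a
term.

(c) If $i$ lies outside $t$, its caller line does not meet $t$. Otherwise
$i$ lies in a copy of a unit. Its caller line then consists of the callers
of the hole of $D[E]$, the spine of $R$, the spines of some pattern units,
and the caller line of $i$ within its unit. The two middle parts together
have image $f$.

(d) As the spine of $A$ is nonempty, the surface of $A[w]$ does not depend
on $w$. Hence the surfaces of $H$, of all new units and of all new terms
have the same idempotent image $h$. In the new frame and in each new
pattern unit, the hole is that of a copy of $R$. The abstract line through
this hole stays inside that copy, below its surface. Once the hole is
filled, this line has the form
\[
  u\cdot(\text{surface of }H)\cdot(\text{surfaces of new units})
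   \cdot(\text{surface of }H)\cdot v,
\]
where $u$ and $v$ are fixed words over $\Omega$ that come from $A$. If $i$
lies on the surface of a new unit, the parts of the line to the left and
right of that unit have the images $\eta(u)h$ and $h\eta(v)$. If $i$ lies
on such a line within $R$, the middle factor has image $h$. All other
abstract lines lie within $D[E\circ R]$ or within one copy of a new unit,
and do not depend on $t$. \qed
\end{proof}

The next observation will be used to control the sides of patterns.

\begin{lemma}\label{lem:unit}
If $e\in M$ is idempotent, $m=eme$ and $e\in MmM$, then $m^N=e$.
\end{lemma}
\begin{proof}
From $e=xmy$ we get $e=(exe)\,m\,(eye)$, an equation in the finite monoid
$eMe$ with identity $e$. In a finite monoid, every factor of the identity
is invertible. Thus $m^N$ is an invertible idempotent of $eMe$, which
means $m^N=e$. \qed
\end{proof}

\subsection{``During'' is not expressible in \CaRet}

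Call a well-matched word \emph{correct} if every $s$-call that has a $b$
in its scope also has a $c$ in its scope. We consider kits with word units
$O,B,C$ and pattern units $A,S$, in which the letter $s$ occurs only on
calls. Such a kit is \emph{suitable} if the following conditions hold.
\begin{enumerate}[(S1)]
\item $O$, $A$ and $S$ contain neither $b$ nor $c$.
\item $B$ and $C$ are correct. $B$ contains $b$ but not $c$, and $C$
  contains $c$.
\item The spine of $A$ is nonempty and has no $s$-call. The spine of $S$
  has an $s$-call.
\item $E[w]$ is correct whenever $w$ is correct.
\end{enumerate}
Concatenation and substitution into $A$ preserve correctness. So does
substitution into $S[C\hole]$, as the $s$-calls on its spine have a $c$ in
their scope and its other $s$-calls are unaffected. On the other hand,
$S[B]$ is not correct.

\begin{lemma}\label{lem:suitable}
Let a suitable kit be uniform for $\varphi_1,\dots,\varphi_n$ and let
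$d\in\{\glo,\abs,\clr\}$. Then it has a suitable refinement that is
uniform for $\theta^d(\varphi_1,\dots,\varphi_n)$.
\end{lemma}
\begin{proof}
We use $M$, $\eta$ and $N$ as above. In each case, (S1)--(S4) for the new
kit follow directly from the definitions and the preceding remark.

{\bf Case} $d=\abs$. Take the refinement of Lemma~\ref{lem:crit}(d). It
only adds copies of $A$ and $O$.

{\bf Case} $d=\clr$. Keep $O$, $B$ and $C$, and put
\[
  A'=A^{(N)},\qquad S'=(S\circ A')^{(N)},\qquad R=S'[C\hole].
\]
The spines of $A'$ and $S'$ have idempotent images $g$ and $f$. As the
spine of $S'$ ends with that of $A'$, we have $fg=f$. The spine of $R$ has
image $f$, so Lemma~\ref{lem:crit}(c) applies.

{\bf Case} $d=\glo$. Call a term \emph{quiet} if it uses only $O$, $A$ and
$S$. As $M$ is finite, there is a quiet term $Y$ such that every factor of
a quiet term has the same image as some factor of $Y$: concatenate one
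witness for each such image. Put $O'=Y^N$ and $e=\eta(O')$. For
$U\in\{A,S\}$ let
\[
  \widehat U=O'\;U[O'\hole O']\;O'
  \qquad\text{and}\qquad U'=\widehat U^{(N)}.
\]
Let $m$ be the image of a side of $\widehat U$. This side begins and ends
with $O'$, so $m=eme$. It is a factor of the quiet term $\widehat U[O]$,
so $e\in MmM$. By Lemma~\ref{lem:unit}, both sides of $A'$ and of $S'$
have image $e$. Finally, let
\[
  B'=(O'BO')^N,\qquad C'=(B'CB')^N,\qquad R=C'\hole C'.
\]
The images $e_1=\eta(B')$ and $z=\eta(C')$ are idempotent. They satisfy
$ee_1=e_1=e_1e$ and $e_1z=z=ze_1$, and therefore also $ez=z=ze$. Every
block of the new kit has image $e$, $e_1$ or $z$. Thus
Lemma~\ref{lem:crit}(a) applies. \qed
\end{proof}

\begin{proofof}{Theorem~\ref{theo:alpha}}
Let $\varphi$ be an \RCaRet-formula. The kit with
\[
  E=\hole,\quad O=a,\quad B=b,\quad C=c,\quad
  A=\nest{a}{\hole},\quad S=\nest{s}{\hole}
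\]
is suitable. We go through the subformulas of $\varphi$, smaller ones
first, and apply Lemma~\ref{lem:suitable} to each modality. This yields a
suitable kit that is uniform for $\varphi$.

Let $D=a\hole$ in the finite case and $D=a\hole a^\omega$ in the infinite
case. With the final kit, consider the words
\[
  D[E[B]]\qquad\text{and}\qquad D[E[S[B]]].
\]
Their first positions have the same origin, so they agree on $\varphi$.
The first word satisfies $\alpha$ by (S2) and (S4). The second does not,
because the $s$-call on the spine of $S$ has a $b$ but no $c$ in its
scope. Hence $\varphi$ does not define $\alpha$.
\end{proofof}

In particular, no \RCaRet-formula is equivalent to $\Dur b$ at all
positions. Otherwise, exchanging the letters $b$ and $c$ would give a
formula for $\Dur c$, and the two would express $\alpha$.

\section{The Nesting Hierarchy of \HCaRet}\label{sec:hier}

We now allow scope modalities and binders. Over the letters $a,s,b$ we
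define
\begin{align*}
  \mathit{top} &= \neg\X^\clr\top, &
  \mathit{own} &= \neg b\;\U^\clr\big(b\land\X^\clr(a\,\U^\clr\mathit{top})\big),\\
  f_0&=\top, &
  f_{k+1} &= s\land\call\land\neg\W\F(f_k\land\mathit{own}),
\end{align*}
and $\pi_k=\G(f_k\rightarrow\F^\clr b)$ for $k\ge1$. The formula $\pi_k$
belongs to $\WCaRet_k$. If $b$ labels only internal positions, $\pi_1$
says that every invocation of $s$ executes $b$, either itself or through a
chain of auxiliary $a$-calls. A $b$ inside a nested invocation of $s$ does
not count.

\begin{theorem}\label{theo:hier}
For every $k\ge1$, the property $\pi_k$ is not expressible in
$\HCaRet_{k-1}$.
\end{theorem}

The proof is by induction on $k$. For a finite set $\Phi$ of formulas, two
well-matched words $w,w'$ are \emph{$\Phi$-interchangeable} if, in every
setting, $D[w]$ and $D[w']$ agree on all formulas of $\Phi$ at all
positions of $D$ other than the hole. The inductive step turns a pair of
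interchangeable words into a pair that withstands one more binder.

\subsection{Withstanding one more binder}

Fix well-matched words $w_0$ and $w_1$. In this subsection, all words and
patterns are \emph{built} from copies of $w_0$ and $w_1$, the
\emph{atoms}, by concatenation and the operations $\nest{a}{\cdot}$ and
$\nest{s}{\cdot}$. The calls created by these operations are the
\emph{outer} calls. An atom is \emph{owned} by the innermost outer
$s$-call that contains it, if there is one. A word is \emph{valid} if
every outer $s$-call owns a copy of $w_1$. It is \emph{open} if it has a
copy of $w_1$ without an owner.

\begin{proposition}\label{prop:step}
Let $\Phi$ be a finite set of \HCaRet-formulas. Let $\Psi$ consist of all
$\psi$ such that, for some $x$, the formula $\dx.\psi$ occurs in $\Phi$
outside all other binders. If $w_0$ and $w_1$ are $\Psi$-interchangeable,
then there are two $\Phi$-interchangeable words built from them, of which
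one is valid and the other is not.
\end{proposition}

We use kits with word units $O,B$ and pattern units $A,S$. Such a kit is
\emph{good} if the following holds for every built word $w$.
\begin{enumerate}[(G1)]
\item $O$ and $B$ are valid. $B$ is open and $O$ is not.
\item The spine of $A$ is nonempty. $A[w]$ is valid iff $w$ is valid, and
  open iff $w$ is open.
\item $S[w]$ is not open. It is valid iff $w$ is valid and open.
\item $E[w]$ is valid iff $w$ is valid.
\end{enumerate}
The first lemma deals with the binders. A binder marks only one position,
so all atoms but one can be exchanged.

\begin{lemma}\label{lem:binder}
If $w_0$ and $w_1$ are $\Psi$-interchangeable, then some good kit is
uniform for all formulas $\dx.\psi$ with $\psi\in\Psi$.
\end{lemma}
\begin{proof}
Let $r$ bound the ranks of the \MSO-translations of the formulas in
$\Psi$, and let $\approx$ be the equivalence of Lemma~\ref{lem:comp}(b).
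Let $n\ge2$ bound the numbers of $\approx$-classes of words and of
patterns, and put $N=n!$. Then $N$-th powers are idempotent for the
concatenation of words, for the composition of patterns, and for the
composition of maps on classes of words.

\emph{A blank kit.} We first use only the atom $w_0$. Define maps on words
by
\[
  F(w)=\nest{a}{w_0\,w}^N,\qquad K=F^{(N)},\qquad
  L(w)=K(\nest{s}{w_0\,w}),
\]
where the superscript $(N)$ denotes iteration. Each outer call created by
these maps is directly followed by an atom, which we call its \emph{tag}.
Let $\bar O=L^{(N)}(w_0)$. This word lies in the ranges of $F$, $K$ and
$L^{(N)}$. Therefore
\[
  \bar O\bar O\approx\bar O,\qquad K(\bar O)\approx\bar O,\qquad
  L^{(N)}(\bar O)\approx\bar O.
\]
Replace one of the substituted copies of $\bar O$ in $K(\bar O)$ by a
hole. This gives a pattern $A_0$ with $A_0[\bar O]\approx\bar O$, whose
spine is a nonempty sequence of $a$-calls. In the same way,
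$L^{(N)}(\bar O)$ gives a pattern $S_0$ with $S_0[\bar O]\approx\bar O$,
whose spine contains an $s$-call. Put
\[
  \bar A=\big(A_0\circ(\bar O\hole\bar O)\big)^{(N)}
  \qquad\text{and}\qquad
  \bar S=(S_0\circ\bar A)^{(N)}.
\]
Then $\bar A[\bar O]\approx\bar S[\bar O]\approx\bar O$. Both patterns are
idempotent up to $\approx$. The innermost part of $\bar S$ is $\bar A$,
and that of $\bar A$ is $\bar O\hole\bar O$. Hence
\[
  \bar S\circ U\approx\bar S
  \qquad\text{for all }
  U\in\{\bar A,\ \bar S,\ \bar O\hole,\ \hole\bar O\}.
\]
By induction, every term $t$ and every one-hole term $T$ over
$\bar O,\bar A,\bar S$ satisfy
\begin{equation}\label{eq:blank}
  t\approx\bar O\qquad\text{and}\qquad\bar S\circ T\approx\bar S.
\end{equation}

\emph{The good kit.} Obtain $O$, $A$ and $E$ from $\bar O$, $\bar A$ and
$\bar S$, respectively, by changing the tag of every outer $s$-call to
$w_1$. Obtain $B$ from $O$ by also changing the tag of its first call,
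which is an $a$-call on the surface. Obtain $S$ from $E$ by changing the
tag of the innermost $s$-call on the spine back to $w_0$.

In $O$, $A$ and $E$, every outer $s$-call owns a copy of $w_1$, namely its
tag, and there are no other copies of $w_1$. The spine of $A$ has only
$a$-calls. This gives (G1), (G2) and (G4). In $S[w]$, the innermost
$s$-call on the spine of $S$ owns exactly those copies of $w_1$ that have
no owner in $w$. This gives (G3).

\emph{Uniformity.} Fix a setting and a position $i$ of $D[E[t]]$. We have
to determine whether $\psi$ holds at $i$ when $x$ is assigned to $i$. One
at a time, replace by $w_0$ every copy of $w_1$ in $E[t]$ that does not
contain $i$. Neither $i$ nor the value of any variable lies in a replaced
atom. So, by interchangeability, the value of $\psi$ does not change.

Suppose $i$ lies in a copy of a pattern unit $U$. The resulting word has
the form $D[(\bar S\circ T)[U^*[t']]]$, where $T$ and $t'$ are as in
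\eqref{eq:blank} and $U^*$ is $U$ after the replacements. By
Lemma~\ref{lem:comp}(b), $\psi$ has the same value at $i$ as in
$D[\bar S[U^*[\bar O]]]$. This word, with $i$ marked, depends only on the
origin of $i$. A word unit is treated in the same way, without $t'$. If
$i$ lies in $D$ or $E$, the content of the hole of $E$ has become
equivalent to $\bar O$, whatever $t$ was. \qed
\end{proof}

The second lemma deals with the modalities. In Section~\ref{sec:caret},
the units $O$ and $B$ had different images, which a scope modality could
detect. Here we make their images equal. To this end we push a copy of $B$
into nested $s$-calls without changing the image of the surrounding word.

\begin{lemma}\label{lem:good}
Let a good kit be uniform for $\varphi_1,\dots,\varphi_n$ and let $d$ be
any of the four lines. Then it has a good refinement that is uniform for
$\theta^d(\varphi_1,\dots,\varphi_n)$.
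\end{lemma}
\begin{proof}
We use $M$, $\eta$ and $N$ as in Lemma~\ref{lem:crit}. Suppose that a
pattern $U$ satisfies (G3) and that $V$ is valid and open. Then $U[V\hole]$
is \emph{sealing}: the result of substituting $w$ into it is never open,
and is valid iff $w$ is valid. Compositions of sealing patterns are
sealing. If $P$ is sealing, then $P\circ U$ again satisfies (G3). These
facts give (G1)--(G4) for the refinements below.

{\bf Case} $d=\abs$. Take the refinement of Lemma~\ref{lem:crit}(d). By
(G1) and (G2), adding copies of $A$ and $O$ changes neither validity nor
openness.

{\bf Case} $d=\clr$. Keep $O$ and $B$, and put
\[
  A'=A^{(N)},\quad \widehat S=S\circ A',\quad P=\widehat S[B\hole],\quad
  S'=P^{(N-1)}\circ\widehat S,\quad R=P^{(N)}.
\]
The patterns $P$ and $\widehat S$ have the same spine. So the spines of
$S'$ and $R$ have the same idempotent image $f$. They end with the spine
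of $A'$, whose image $g$ is idempotent, and thus $fg=f$.
Lemma~\ref{lem:crit}(c) applies.

{\bf Case} $d\in\{\glo,\sco\}$. Choose a valid term $Y$ such that every
factor of a valid term has the same image as some factor of $Y$. The
pattern $Q=(S[B\hole])^{(N)}$ is sealing, and its sides have idempotent
images $p$ and $q$. The term
\[
  V=Q[Y]\;B\;Q[Y]
\]
is valid and open, whereas $Q[V]$ is valid and not open. The image of $V$
has the form $p\cdots q$. Hence
\[
  \eta(Q[V])=p\,\eta(V)\,q=\eta(V).
\]
Consequently $B'=V^N$ and $O'=Q[V]^N$ satisfy (G1) and have the same
idempotent image $e$. As $Y$ is a factor of $V$, we have $e\in MmM$
whenever $m$ is the image of a factor of a valid term.

For $U\in\{A,S\}$ let $\widehat U=O'\,U[O'\hole O']\,O'$. The sides of
$\widehat U$ begin and end with $O'$, and they are factors of the valid
term $\widehat U[B]$. By Lemma~\ref{lem:unit}, their images $m$ satisfy
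$m^N=e$. The sealing pattern $P=\widehat S[B'\hole]$ has sides with the
same images as those of $\widehat S$, because $\eta(B')=e$. Put
\[
  A'=\widehat A^{(N)},\qquad S'=P^{(N-1)}\circ\widehat S,\qquad
  R=O'\hole O'.
\]
All blocks of the new kit have image $e$. So both
Lemma~\ref{lem:crit}(a), with $z=e$, and Lemma~\ref{lem:crit}(b) apply.
\qed
\end{proof}

\begin{proofof}{Proposition~\ref{prop:step}}
Start with the kit of Lemma~\ref{lem:binder}. It is uniform for the
outermost binder subformulas of $\Phi$. Apply Lemma~\ref{lem:good} to the
modalities outside binders, smaller subformulas first. This yields a good
kit that is uniform for all of $\Phi$. By uniformity, $E[S[B]]$ and
$E[S[O]]$ are $\Phi$-interchangeable. By (G1), (G3) and (G4), the first is
valid and the second is not.
\end{proofof}

\subsection{The hierarchy is strict}

\begin{proofof}{Theorem~\ref{theo:hier}}
A position is \emph{$k$-critical} if it satisfies $f_k$ and there is no
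$b$ on its caller line. Thus $\pi_k$ says that no position is
$k$-critical. For $k\ge1$, the formula $f_k$ holds only at $s$-calls, and
its value depends only on the scope of the call. We show the following by
induction on $k\ge1$.
\begin{quote}
For every finite $\Phi\subseteq\HCaRet_{k-1}$ there are
$\Phi$-interchangeable words $g^+$ and $g^-$ such that $g^+$ has a
$k$-critical position and $g^-$ has none.
\end{quote}
Let $\Psi$ be as in Proposition~\ref{prop:step}. If $k=1$, then $\Psi$ is
empty, and we put $w_0=a$ and $w_1=b$. If $k>1$, then
$\Psi\subseteq\HCaRet_{k-2}$. The induction hypothesis gives
$\Psi$-interchangeable words $h^+$ and $h^-$, and we put
$w_0=\nest{b}{h^-}$ and $w_1=\nest{b}{h^+}$. In both cases $w_0$ and $w_1$
are $\Psi$-interchangeable.

Consider a word built from these atoms. Its $s$-calls without a $b$ on
their caller line are exactly the outer $s$-calls. Let $i$ be one of them,
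and take its scope as a word of its own. We claim that
$f_{k-1}\land\mathit{own}$ holds somewhere in this word iff $i$ owns a
copy of $w_1$.

The formula $\mathit{own}$ holds at $j$ iff the caller line of $j$
contains exactly one $b$, and only $a$-calls lie on it strictly between
$i$ and this $b$. For $k=1$ this means that $j$ is a copy of $w_1$ owned
by $i$. For $k>1$, a position with $f_{k-1}\land\mathit{own}$ is an
$s$-call in the copy of $h^+$ or $h^-$ inside an atom owned by $i$, and it
is $(k-1)$-critical in that copy. Conversely, every such position
satisfies $f_{k-1}\land\mathit{own}$. As $h^+$ has a $(k-1)$-critical
position and $h^-$ has none, the claim follows.

So the $k$-critical positions of a built word are exactly the outer
$s$-calls that own no copy of $w_1$. Proposition~\ref{prop:step} now
provides $g^+$ and $g^-$, which completes the induction.

Finally, let $\varphi\in\HCaRet_{k-1}$ and take $g^+,g^-$ for
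$\Phi=\{\varphi\}$. For $D=a\hole$ and for $D=a\hole a^\omega$, the words
$D[g^+]$ and $D[g^-]$ agree on $\varphi$, but only the second satisfies
$\pi_k$.
\end{proofof}

Together with Theorem~\ref{theo:alpha} and Proposition~\ref{prop:within},
we obtain the following, where $<$ means ``strictly less expressive''.

\begin{corollary}\label{cor:all}
On finite and on infinite nested words:
\begin{enumerate}[(a)]
\item $\CaRet<\CaRet+\Dur<\FO$.
\item $\WCaRet_k<\WCaRet_{k+1}$ and $\HCaRet_k<\HCaRet_{k+1}$ for every
  $k\ge0$.
\item No logic $\HCaRet_k$ captures \FO.
\end{enumerate}
\end{corollary}

Statement (c) carries over to the existential binder used in \cite{BL11}.
Indeed, $\exists x.\varphi$ can be written with two nested binders: bind a
fresh variable $y$ to the current position, move to an arbitrary position,
bind $x$ there, and evaluate $@_y\varphi$.

\section{Conclusion}

We showed that \CaRet is not first-order complete, as conjectured in
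\cite{AABEIL08}. No \MSO-modalities along global, abstract and caller
lines can determine whether an event falls inside a given call. If
modalities along the scope are added, they still cannot determine to which
of several nested calls an event belongs. Within operators and binders can
do so, but each additional level of nesting expresses more.

Some questions remain open.
\begin{itemize}
\item Is it decidable whether a given \FO- or \NWTL-formula has an
  equivalent in \CaRet?
\item Can the least binder depth needed for a given first-order property
  be computed?
\item Our kits do not handle modalities that walk freely up and down the
  call tree, as in Regular XPath. It would be interesting to know whether
  the method can be extended to compare Regular XPath with its extension
  by a within operator \cite{tCS10}.
\end{itemize}

\end{document}
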